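# A short proof of a linear lower bound on the obstacle number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balko, Chaplick, Ganian, Gupta, Hoffmann, Valtr and Wolff proved that some $n$-vertex graphs have obstacle number $\Omega(n/\log\log n)$. We give a one-page proof of the stronger bound $\Omega(n)$, answering a question of Alpert, Koch and Laison. The bound holds for almost all graphs. It also holds for random bipartite graphs, where it is tight up to a constant factor. The proof looks only at the segments that cross a single edge of the graph.

## 1. Introduction

Let $G$ be a graph on $[n]=\{1,\dots,n\}$. An *obstacle representation* of $G$ consists of a placement of the vertices at distinct points of the plane, no three collinear, and a set of pairwise disjoint closed simple polygons, called *obstacles*. It is required that $uv$ is an edge of $G$ if and only if the segment $uv$ meets no obstacle.

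The *obstacle number* $\operatorname{obs}(G)$ is the least number of obstacles in such a representation. The *convex obstacle number* $\operatorname{obs}_c(G)\ge \operatorname{obs}(G)$ is defined in the same way with convex obstacles. Let $\operatorname{obs}(n)$ and $\operatorname{obs}_c(n)$ be their maxima over $n$-vertex graphs. Let $f(h,n)$ be the number of graphs on $[n]$ with obstacle number at most $h$.

### Previous results

Alpert, Koch and Laison [4] introduced the obstacle number. They proved $\operatorname{obs}(n)=\Omega(\sqrt{\log n/\log\log n})$ and asked whether $\operatorname{obs}(n)=\Omega(n)$; see also [8, Section 1]. The lower bound was then improved as follows.

| Bound | Source |
|---|---|
| $\Omega(n/\log^2 n)$ | Mukkamala, Pach and Sarıöz [12] |
| $\Omega(n/\log n)$ | Mukkamala, Pach and Pálvölgyi [11] |
| $\Omega(n/(\log\log n)^2)$ | Dujmović and Morin [8] |
| $\Omega(n/\log\log n)$ | Balko, Chaplick, Ganian, Gupta, Hoffmann, Valtr and Wolff [5] |

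The last bound is the main theorem (Theorem 1) of [5]. To our knowledge it is still the best known, and it is the bound quoted in the recent paper [7]. A separate argument in [5] gives $\operatorname{obs}_c(n)=\Omega(n)$ (Theorem 2 there).

In the other direction, Balko, Cibulka and Valtr [6] proved that $\operatorname{obs}_c(n)=O(n\log n)$, and that $\operatorname{obs}_c(G)\le n-1$ for every bipartite $G$.

### What is new

**Theorem 1.** *Fix $\varepsilon>0$. Let $H$ be a graph on $[n]$ with at least $\varepsilon n^2$ edges, and obtain $G$ by keeping each edge of $H$ independently with probability $1/2$. Then, with probability tending to $1$ as $n\to\infty$,*
$$\operatorname{obs}(G)\ \ge\ \lfloor \varepsilon^2 n/3456\rfloor .$$

Taking $H=K_n$ shows that almost all graphs have obstacle number $\Omega(n)$. Taking $H=K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$ and $\varepsilon=1/5$ gives the following corollary for large $n$. The finitely many remaining $n\ge2$ are covered by the edgeless graph, which needs one obstacle.

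**Corollary 2.** *There is a constant $c>0$ such that, for every $n\ge2$, some bipartite graph $G$ on $n$ vertices satisfies $\operatorname{obs}_c(G)\ge\operatorname{obs}(G)\ge cn$.*

This implies both Theorem 1 and Theorem 2 of [5], and removes the factor $\log\log n$ from the former. It also gives the extension to bounded chromatic number, for which [5] remarks that no argument was known. Together with [6], it shows that the largest obstacle number of an $n$-vertex bipartite graph is $\Theta(n)$.

### Comparison with the earlier proof

The proof in [5] has three stages.

1. A geometric case analysis bounds the numbers of three kinds of obstacle corners in a minimal representation.
2. Counting order types of the vertices and corners together gives $f(h,n)\le 2^{O(hn\log n)}$.
3. An amplification theorem from [8], based on slabs of logarithmically many points and a refinement of order types, turns this count into a lower bound.

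The convex case in [5] uses a different argument, with duality and cutpaths in pseudoline arrangements.

Our proof has one lemma and needs no amplification. It never considers the corners of an obstacle, and uses only that obstacles are connected. The key observation is that an edge of the graph is itself free of obstacles, so with $h$ obstacles each vertex sees that edge in at most $h+1$ intervals.

Two ideas come from earlier work. Order types were applied to this problem in [11, 12], and the union bound over placements of a random graph follows [8]. The key observation extends the familiar fact that a point in a simple polygon sees a single interval of any chord. Agarwal, Alon, Aronov and Suri [1] used that fact to represent visibility graphs compactly.

## 2. Two standard tools

We identify vertices with points, and pairs of vertices with segments. Two segments *cross* if they have four distinct endpoints and intersect.

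**(A) The crossing lemma** ([3, 10]; see [2] for the constant). *In a straight-line drawing of a graph with $n$ vertices, no three collinear, and $m\ge4n$ edges, at least $m^3/(64n^2)$ pairs of edges cross.* By averaging, some edge crosses at least $m^2/(32n^2)$ others.

The *order type* of $n$ labelled points, no three collinear, records for each ordered triple whether it is clockwise or counterclockwise.

**(B) The number of order types** (Goodman and Pollack [9]). *There are at most $2^{O(n\log n)}$ order types of $n$ labelled points in the plane.*

The order type determines which segments cross, since two segments cross exactly when the line of each separates the endpoints of the other.

It also determines the order in which the segments from a vertex $v$ cross a given segment $e$. Indeed, these segments lie in an angle at $v$ smaller than $\pi$. Within this angle, $vw$ precedes $vw'$ counterclockwise exactly when the triple $(v,w,w')$ is counterclockwise.

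## 3. The proof

For an order type $\chi$ on $[n]$ and an integer $h\ge0$, let $\mathcal F(\chi,h)$ be the set of graphs that have a representation with at most $h$ obstacles in which the vertices have order type $\chi$.

**Lemma 3.** *Fix $\chi$, a pair $e$ of vertices, and a set $X$ of $k\ge12(h+1)n$ pairs, each of which crosses $e$ in $\chi$. As $G$ ranges over the graphs in $\mathcal F(\chi,h)$ that have $e$ as an edge, the set $E(G)\cap X$ takes at most $1.8^k$ values.*

*Proof.* Take such a graph $G$ and a representation witnessing $G\in\mathcal F(\chi,h)$.

**Encoding.** The edge $e$ cuts each segment of $X$ into two closed *pieces*, each joining an endpoint to the crossing point. Label a piece $1$ if it meets no obstacle, and $0$ otherwise. For each vertex $v$, let $W_v$ be the possibly empty word formed by the labels of the pieces at $v$, read counterclockwise in the order in which they reach $e$. Let
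$$W=W_1W_2\cdots W_n\in\{0,1\}^{2k}.$$
The correspondence between positions of $W$ and pieces depends only on $\chi$, $e$ and $X$. A pair in $X$ is an edge of $G$ exactly when both of its pieces are labelled $1$. Hence $W$ determines $E(G)\cap X$.

**Each $W_v$ has at most $h+1$ runs of ones.** Here a run is a maximal block of consecutive ones. Consider two successive runs in $W_v$. Let $vx$ be the last piece of the first run and $vy$ the first piece of the second, where $x,y\in e$.

No obstacle meets the boundary of the triangle $vxy$: the sides $vx$ and $vy$ are labelled $1$, and the side $xy$ is part of the edge $e$. But the triangle contains a piece labelled $0$, so it meets some obstacle. That obstacle is connected, so it lies entirely in the interior of the triangle.

Different pairs of successive runs give triangles with the common apex $v$ and non-overlapping bases on $e$. Their interiors are disjoint, so they contain different obstacles. Thus there are at most $h$ such pairs, and at most $h+1$ runs.

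**Counting.** It follows that $W$ has at most $(h+1)n$ runs of ones. So among the $2k$ pairs of adjacent letters of the word $0W$, at most $2(h+1)n\le k/6$ are unequal. The positions of these pairs determine $W$. The number of possible words $W$ is therefore at most
$$
\sum_{i\le k/6}\binom{2k}{i}
\ \le\ 8^{k/6}\sum_{i=0}^{2k}\binom{2k}{i}8^{-i}
\ =\ \Bigl(\sqrt2\cdot\frac{81}{64}\Bigr)^{k}
\ <\ 1.8^k. \qquad\blacksquare
$$

*Proof of Theorem 1.* Put
$$K=\frac{\varepsilon^2n^2}{288},\qquad h=\Bigl\lfloor\frac{\varepsilon^2 n}{3456}\Bigr\rfloor-1,$$
so that $K\ge12(h+1)n$. Let $n$ be large enough that $h\ge0$ and $\varepsilon n^2/3\ge4n$.

For an order type $\chi$ and an edge $e$ of $H$, let $X(\chi,e)$ be the set of edges of $H$ that cross $e$ in $\chi$. Call $(\chi,e)$ *rich* if $|X(\chi,e)|\ge K$. These notions do not depend on $G$. Let $B(\chi,e)$ be the event that $G\in\mathcal F(\chi,h)$ and $e\in E(G)$.

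Fix a rich pair and write $X=X(\chi,e)$. The set $E(G)\cap X$ is uniformly distributed over the $2^{|X|}$ subsets of $X$. By Lemma 3, at most $1.8^{|X|}$ of these subsets are compatible with $B(\chi,e)$. Hence
$$\Pr[B(\chi,e)]\le 0.9^{|X|}\le0.9^K .$$
By (B), the probability that $B(\chi,e)$ occurs for some rich pair is at most
$$2^{O(n\log n)}\cdot n^2\cdot0.9^{K}=o(1).$$

By Chebyshev's inequality, $G$ has at least $|E(H)|/3\ge\varepsilon n^2/3$ edges with probability at least $1-9/|E(H)|=1-o(1)$. Suppose that this happens and that $\operatorname{obs}(G)\le h$. Take a representation with at most $h$ obstacles, and let $\chi$ be the order type of its vertices. By (A), some edge $e$ of $G$ crosses at least
$$\frac{(\varepsilon n^2/3)^2}{32n^2}=K$$
edges of $G$, all of which belong to $H$. So $(\chi,e)$ is rich and $B(\chi,e)$ occurs. Therefore $\Pr[\operatorname{obs}(G)\le h]=o(1)$. $\blacksquare$

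## 4. A by-product: counting graphs with few obstacles

This section is not needed for the lower bound. The estimate $f(h,n)\le2^{O(hn\log n)}$ of [5] gives $f(h,n)=2^{o(n^2)}$ when $h=o(n/\log n)$. Lemma 3 extends this conclusion to all $h=o(n)$. That range is best possible, because $f(h,n)\ge2^{\Omega(hn)}$ for $0<h<n$ [6].

**Theorem 4.** *For $1\le h\le n$,*
$$\log_2 f(h,n)=O\Bigl(n^2\sqrt{h/n}\,\log(2n/h)\Bigr).$$

*Proof.* A family of sets *shatters* a set $S$ if every subset of $S$ is the intersection of $S$ with a member of the family. We use the Sauer–Shelah lemma [13, 14]: if a family of subsets of an $N$-element set shatters no set of size greater than $d$, where $1\le d\le N$, then it has at most $\sum_{i\le d}\binom Ni\le(3N/d)^d$ members.

Fix $\chi$, and regard $\mathcal F(\chi,h)$ as a family of subsets of the $N=\binom n2$ pairs. Put $d=20\,n^{3/2}(h+1)^{1/2}\ge 4n$, and suppose that a set $S$ of more than $d$ pairs is shattered. By (A), some $e\in S$ crosses every member of a set $X\subseteq S\setminus\{e\}$ with
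$$|X|\ge\frac{d^2}{32n^2}\ge12(h+1)n.$$
For every $Y\subseteq X$, some $G\in\mathcal F(\chi,h)$ satisfies $E(G)\cap S=Y\cup\{e\}$. So $E(G)\cap X$ takes all $2^{|X|}$ values on graphs containing $e$, contradicting Lemma 3.

If $d\le N$, we conclude that $|\mathcal F(\chi,h)|\le(3N/d)^d\le(2n/h)^d$. If $d>N$, then trivially $|\mathcal F(\chi,h)|\le2^N\le(2n/h)^d$. Summing over $\chi$ and using (B) gives
$$f(h,n)\le2^{O(n\log n)}(2n/h)^d.$$
Since $n\log n=O(d)$, the theorem follows. $\blacksquare$

Theorem 4 improves the estimate of [5] when $h$ grows faster than $n(\log\log n/\log n)^2$. For small $h$ the estimate of [5] is stronger, and we neither use nor reprove it.

For general graphs, the maximum obstacle number now lies between $\Omega(n)$ and $O(n\log n)$.

## References

1. P. K. Agarwal, N. Alon, B. Aronov and S. Suri, Can visibility graphs be represented compactly? *Discrete Comput. Geom.* 12 (1994), 347–365.
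2. M. Aigner and G. M. Ziegler, *Proofs from THE BOOK*, Springer, chapter "Probability makes counting (sometimes) easy".
3. M. Ajtai, V. Chvátal, M. M. Newborn and E. Szemerédi, Crossing-free subgraphs, *Ann. Discrete Math.* 12 (1982), 9–12.
4. H. Alpert, C. Koch and J. D. Laison, Obstacle numbers of graphs, *Discrete Comput. Geom.* 44 (2010), 223–244.
5. M. Balko, S. Chaplick, R. Ganian, S. Gupta, M. Hoffmann, P. Valtr and A. Wolff, Bounding and computing obstacle numbers of graphs, *SIAM J. Discrete Math.* 38 (2024), 1537–1565. arXiv:2206.15414.
6. M. Balko, J. Cibulka and P. Valtr, Drawing graphs using a small number of obstacles, *Discrete Comput. Geom.* 59 (2018), 143–164.
7. E. Di Giacomo, C. Haase, P. Kindermann and G. Liotta, Planar unit-disk obstacle number of trees, arXiv:2611.36677 (2026).
8. V. Dujmović and P. Morin, On obstacle numbers, *Electron. J. Combin.* 22(3) (2015), P3.1.
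9. J. E. Goodman and R. Pollack, Upper bounds for configurations and polytopes in $\mathbb R^d$, *Discrete Comput. Geom.* 1 (1986), 219–227.
10. F. T. Leighton, *Complexity Issues in VLSI*, MIT Press, 1983.
11. P. Mukkamala, J. Pach and D. Pálvölgyi, Lower bounds on the obstacle number of graphs, *Electron. J. Combin.* 19(2) (2012), P32.
12. P. Mukkamala, J. Pach and D. Sarıöz, Graphs with large obstacle numbers, *Proc. WG 2010*, LNCS 6410, 292–303.
13. N. Sauer, On the density of families of sets, *J. Combin. Theory Ser. A* 13 (1972), 145–147.
14. S. Shelah, A combinatorial problem; stability and order for models and theories in infinitary languages, *Pacific J. Math.* 41 (1972), 247–261.
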